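# Linear-Time Optimal Compression of Sparse Graphs without Embeddings, up to the Exact Thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

Lu showed that a subgraph-closed class with $2^{O(n)}$ graphs on $n$ nodes can be compressed in linear time to its information-theoretic bound, provided that each input comes with an embedding of genus $o(n/\log^2 n)$. He asked whether the embedding is needed. We remove the embedding, raise the genus to $o(n/\log n)$, and require closure under induced subgraphs only. We prove the same result for graphs whose depth-$d$ minors have density effectively bounded by $2^{o(\sqrt d)}$. This covers all hereditary classes with strongly sublinear separators, whereas the previous linear-time schemes without embeddings required an excluded minor. Both thresholds are exact: for every $\varepsilon>0$, some subgraph-closed class with genus at most $\varepsilon n/\log n$ and minor density $O(2^{\varepsilon\sqrt d})$ has no optimal scheme. Our method also shows that every proper minor-closed class has a growth constant, as conjectured by Bernardi, Noy, and Welsh.

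## 1 Introduction

Graphs are simple, undirected, and unlabeled unless stated otherwise. Logarithms are binary, and algorithms are deterministic and run on a RAM with $\Theta(\log n)$-bit words. Let $\mathrm{num}(\mathbb G,n)$ count the $n$-node graphs of a class $\mathbb G$. A *compression scheme* is an encoder that maps a graph to a binary string, together with a decoder that recovers the graph. Following Lu [10], a scheme for a class with $\log\mathrm{num}(\mathbb G,n)=O(n)$ is *optimal* if it meets three conditions on $n$-node inputs.

- *Condition C1:* Encoding takes $O(n)$ time.
- *Condition C2:* Decoding takes $O(n)$ time.
- *Condition C3:* If $\beta>0$ and $\log\mathrm{num}(\mathbb G,n)\le\beta n+o(n)$, then the code has at most $\beta n+o(n)$ bits.

(Lu states C2 in terms of the code length. His proof gives $O(n)$, and no better bound is possible even for codes of $o(n)$ bits.)

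A class is *hereditary* if it is closed under induced subgraphs. A *depth-$d$ minor* of $G$ is a simple graph obtained by contracting disjoint node sets, each inducing a subgraph of radius at most $d$, and deleting nodes and edges. Let $\nabla_d(G)$ be the largest ratio of edges to nodes in such a minor.

Call a nondecreasing function $f$ *admissible* if $f(d)=2^{o(\sqrt d)}$ effectively. That is, given a rational $\eta>0$, one can compute a point beyond which $f(d)\le2^{\eta\sqrt d}$. Polynomials and the functions $2^{O(d^a)}$ with $a<1/2$ are admissible. Our main result is the following.

**Theorem 1.1.** *A hereditary class $\mathbb G$ with $\log\mathrm{num}(\mathbb G,n)=O(n)$ admits an optimal compression scheme in each of the following settings.*

*(a) Every $n$-node input has genus $o(n/\log n)$.*

*(b) Every input $G$ satisfies $\nabla_d(G)\le f(d)$ for all $d$, where $f$ is admissible.*

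*The scheme needs no embedding and no information about $\mathbb G$, apart from $f$ in (b). If all graphs of $\mathbb G$ satisfy (a), or all satisfy (b), then $\log\mathrm{num}(\mathbb G,n)=O(n)$ holds automatically, and the code has at most $\log\mathrm{num}(\mathbb G,n)+o(n)$ bits.*

Hereditary classes with balanced separators of size $O(n^{1-\delta})$, for some $\delta>0$, have $\nabla_d$ bounded by a polynomial [7]. Setting (b) therefore includes $1$-planar graphs and subgraphs of three-dimensional grids, neither of which excludes a minor.

One would like to drop (a) and (b) altogether. This is impossible, and neither little-$o$ can be relaxed.

**Theorem 1.2.** *For every $\varepsilon>0$, there is a decidable subgraph-closed class $\mathbb G$ of maximum degree $3$ with the following properties.*

1. *Each $n$-node member $G$ has genus at most $\varepsilon n/\log n$ and $\nabla_d(G)=O(2^{\varepsilon\sqrt d})$.*
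2. *$\log\mathrm{num}(\mathbb G,n)=o(n)$.*
3. *Every scheme for $\mathbb G$ whose decoding time is polynomial in $n$ and the code length uses $\Omega(n)$ bits for infinitely many $n$.*

The proof of Theorem 1.1 has two consequences for counting. Let $\mathrm{lab}(\mathbb G,n)$ count the graphs of $\mathbb G$ on node set $\{1,\dots,n\}$.

**Corollary 1.3.**

1. *If $\mathbb G$ is hereditary and all its graphs satisfy (a), or all satisfy (b), then $(\mathrm{lab}(\mathbb G,n)/n!)^{1/n}$ converges.*
2. *Every class with $\nabla_d=2^{O(\sqrt d)}$ has $2^{O(n)}$ unlabeled $n$-node graphs.*

Proper minor-closed classes have bounded $\nabla_d$ [12], so Statement 1 proves the growth-constant conjecture of Bernardi, Noy, and Welsh [3]. Dvořák and Norine [6] proved $\mathrm{lab}(\mathbb G,n)\le n!\,2^{O(n)}$ when $\nabla_d=2^{O(d^{1/3-\varepsilon})}$, and showed that this can fail when $\nabla_d=2^{O(\sqrt{d\log d})}$. Statement 2 attains the optimal exponent $1/2$.

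**Technical overview.** We set aside the nodes of large degree and cut the rest into tiny pieces. The pieces are packed into blocks of about $m$ nodes, each encoded in about $\log\mathrm{num}(\mathbb G,m)$ bits. The difficulty is to describe how the blocks fit together in $o(n)$ bits without a separator hierarchy. We represent this information by a topological minor with $o(n)$ edges, and shrink that minor in phases. In setting (b), an edge that stands for a path of length $t$ is typically deleted at a cost of $o(t)$ bits. Its path disappears with it, so no part of the input is charged twice. This is what gives the exact threshold.

**Related work.** He, Kao, and Lu [9] reached the information-theoretic bound for planar graphs in $O(n\log n)$ time. Lu [10] obtained linear time for subgraph-closed classes, given an embedding of genus $o(n/\log^2n)$. Blelloch and Farzan [4] handled hereditary classes with strongly sublinear separators and supported queries, but their construction takes superlinear time. Hammer, Kammer, and Meintrup [8] build that encoding in expected linear time for minor-free graphs; see also [14]. The closest result is Lu's later scheme [11] for classes that exclude a fixed minor. It runs in deterministic linear time, needs no embedding or membership test, supports queries, and covers some non-hereditary classes. McDiarmid and Saller [13] identified genus $\Theta(n/\log n)$ as the threshold for having exponentially many graphs.

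Several of our tools are borrowed. Ball growing, and keeping one edge between adjacent clusters, go back to Awerbuch [1]. The link between shallow minors and separators is due to Plotkin, Rao, and Smith [15]. Coarsening before running a slow algorithm, and grouping small components by their neighbors, appear in [16, 8]. Tabulating only the subgraphs that occur is from [11]. Lemma 2.3 uses an inequality of Chiba and Nishizeki [5]. Subdivided cubic graphs are the standard obstruction in this area; see [6].

**Outline.** Section 2 collects the basic tools. Section 3 cuts the input into pieces, and Section 4 encodes topological minors. Section 5 proves Theorem 1.1. Section 6 proves Corollary 1.3 and Theorem 1.2. Section 7 lists what remains open.

## 2 Preliminaries

### 2.1 Sparse minors

Multigraphs may have loops and parallel edges. For a multigraph $K$, let $|K|$ be its number of nodes plus edges. Its *cycle rank* is the number of edges outside a spanning forest.

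Let $G$ be the $n$-node input. In setting (a), let $g$ be its genus, where we may assume $g\le n$, and put $f\equiv3$ and $\gamma=6g$. In setting (b), put $\gamma=0$. In both settings,

$$\text{every $N$-node depth-$d$ minor of $G$ has at most } f(d)N+\gamma \text{ edges.}\tag{1}$$

In (a), this follows from Euler's formula. The formula also bounds the edges of an $N$-node bipartite minor by $2N+4g$. Hence, if one side of a bipartite minor is $U$ and all nodes of the other side have degree at least $3$, then

$$\text{the minor has at most } 6|U|+12g \text{ edges.}\tag{2}$$

By (1), $G$ has $O(n)$ edges. In Sections 2–5, constants hidden by $O(\cdot)$ depend on at most $f(0)$.

### 2.2 Cutting trees and growing balls

**Lemma 2.1.** *Consider a rooted forest with positive edge lengths, whose degrees and positive integer node weights are at most $\Delta$. Let $S$ be a positive integer and $T>0$; either may be $\infty$. In linear time we can cut at most (total weight)$/S$ $+$ (total length)$/T$ edges so that every remaining tree has weight at most $\Delta S$ and height, measured by length, less than $T$.*

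*Proof.* Work bottom-up. Cut the edge above $v$ if the tree still attached at $v$ has weight at least $S$, or if its height plus the length of that edge is at least $T$. Different cuts are paid for by disjoint weight or length. A remaining tree has weight at most $\Delta+\Delta(S-1)$. ∎

Let $\rho(S,\phi)=4\lceil(\log S)/\phi\rceil$.

**Lemma 2.2.** *Let $H$ be a multigraph whose degrees and positive integer node weights $w$ are at most $\Delta$. Let $S\ge2$ be an integer and $0<\phi\le1$. In $O(|H|)$ time we can find a node set $Y$ with $w(Y)\le\phi\,w(H)$ and a partition of the other nodes into clusters such that:*

1. *each cluster has weight at most $2\Delta S$ and induces a subgraph of radius at most $\rho(S,\phi)$;*
2. *each cluster either is* heavy*, meaning of weight at least $S$, or is* light *and is a component of $H-Y$.*

*Proof.* Start a ball $B$ at an unused node. While $w(B)<S$, let $B'$ be the set of unused neighbors of $B$. If $w(B')\le\phi w(B)$, put $B'$ in $Y$ and stop. Otherwise, add $B'$ to $B$. Repeat with new balls until every node is used. Each extension multiplies the weight by more than $1+\phi$, so each ball has radius at most $r=\lceil(\log S)/\phi\rceil$.

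A ball of weight less than $S$ is adjacent to no later ball, so no two such balls are adjacent. If such a ball is adjacent to a ball of weight at least $S$, attach it to one. Otherwise, it is a component of $H-Y$ and becomes a light cluster.

Each enlarged ball has a spanning tree of height at most $3r+1\le4r$. Cut this tree as in Lemma 2.1 with $T=\infty$. Only the part containing the root can have weight less than $S$. In that case, merge it with an adjacent part. The resulting subtrees are the heavy clusters. ∎

### 2.3 Anchors

Let $K$ be a multigraph with $x$ edges. Suppose we have a set $Z$ of nodes called *hubs*, disjoint connected sets of other nodes called *pieces*, and some edges between pieces and hubs called *links*. Suppose each piece has at most $W$ links.

Order the hubs by nondecreasing degree. The *anchor* of a piece with a link is the first hub to which it is linked. One link to that hub is chosen as its *anchor link*. Let $\mathrm{Out}(z)$ consist of the hubs other than $z$ that are linked to a piece anchored at $z$. For each $z'\in\mathrm{Out}(z)$, choose one such link to $z'$ as a *witness link*. Given $q$, a piece is *overloaded* if its anchor $z$ has $|\mathrm{Out}(z)|>q$. Radix sorting computes all of this in linear time.

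Let $\Gamma$ be the graph on $Z$ with the edges $zz'$ for $z'\in\mathrm{Out}(z)$. It is a minor of $K$, obtained by contracting each piece into its anchor.

**Lemma 2.3.** *If every subgraph of $\Gamma$ has at most $F$ edges per node, then there are at most $F|Z|$ witness links, and the overloaded pieces have at most $4FWx/q$ links in total.*

*Proof.* The witness links correspond to the edges of $\Gamma$. Orient $\Gamma$ with out-degrees at most $2F$. If $z'\in\mathrm{Out}(z)$, then $\deg_K z$ is at most the degree of either end of $zz'$, and in particular of its tail. Therefore
$$\sum_z|\mathrm{Out}(z)|\deg_K z\le2F\cdot2x.$$
So the anchors of overloaded pieces have total degree at most $4Fx/q$, which bounds the number of these pieces. ∎

## 3 Separation in linear time

Let $k$ be a positive integer, which controls the accuracy. For an integer $D$, put
$$\phi=1/\lceil k\log D\rceil,\qquad L=\rho(D^{13},\phi)=O(k\log^2D).$$
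Since $f$ is admissible, we can compute $D_k$ such that every $D\ge D_k$ satisfies

$$D\ge24,\qquad L\le\sqrt D,\qquad f(3L)\le\sqrt D.\tag{3}$$

The letter $c$ denotes a number that is computable from the parameters and independent of $G$. It may grow from one occurrence to the next. This section proves the following lemma.

**Lemma 3.1.** *Let $D\ge D_k$ and $n\ge c$, and let $Z$ consist of the nodes of degree more than $D$. In $O(n)$ time we can find $O(\phi n)+c\gamma$ edges whose removal splits $G-Z$ into components with at most $D^{13}$ nodes and radius at most $L$.*

We begin with a slower algorithm.

**Lemma 3.2.** *Let $H$ be an $N$-node graph whose degrees and positive integer weights are at most $\Delta$, where $\Delta\ge24$. Let $0<\psi\le1$ and $r=\rho(\Delta^{13},\psi)\le\Delta$. Suppose that every depth-$2r$ minor of $H$ with $N'$ nodes has at most $\Delta N'+\gamma$ edges. In $O(\Delta^{13}N)$ time we can find $Y$ with*
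$$w(Y)\le3\psi\,w(H)+\Delta^5\gamma$$
*such that each component of $H-Y$ has weight at most $\Delta^{13}$ and radius at most $r$.*

*Proof.* Apply Lemma 2.2 with $S=\Delta^6$ and $\psi$, and put the removed nodes in $Y$. The light clusters are finished. Call the heavy clusters *cells*, and work in their union. There are $u\le w(H)/\Delta^6$ cells, each of weight at most $2\Delta^7$ and radius at most $r$.

Process the cells $X$ one at a time. Search for a shortest path from $X$ to a different cell not yet reached from $X$, avoiding all nodes of previously accepted paths. Accept the path if its length is at most $r$. Repeat until the search fails or $\Delta^5$ paths from $X$ have been accepted. In the latter case, call $X$ *bad*.

A breadth-first search scans only $X$ and the cells already reached from $X$, so it takes $O(\Delta^{13})$ time. There are at most $\Delta^5u\le N$ searches.

We now bound the number $P$ of accepted paths. Each pair of cells is joined by at most two of them; retain one path per pair. Select each cell independently with probability $1/r$. A retained path *survives* if both of its end cells are selected and no cell containing one of its interior nodes is selected. The path has at most $r-1$ interior nodes, and none lies in an end cell. So it survives with probability at least $r^{-2}(1-1/r)^{r-1}\ge1/(3r^2)$.

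Add the interior of each surviving path to its starting cell. The selected cells then form a depth-$2r$ minor with one edge per surviving path. Taking expectations gives $P/(6r^2)\le\Delta u/r+\gamma$. Thus $P\le6\Delta^2(u+\gamma)$.

Put all accepted paths and all bad cells in $Y$. Each of these two families has weight at most $2\Delta^2P$. Since $1/\psi\le r\le\Delta$, their total weight is at most
$$24\Delta^4(u+\gamma)\le\psi\,w(H)+\Delta^5\gamma.$$

Every remaining node lies in a cell whose last search failed. Hence every radius-$r$ ball in the remaining graph meets at most $\Delta^5$ cells and has weight at most $2\Delta^{12}<\Delta^{13}$. Apply Lemma 2.2 once more, with $S=\Delta^{13}$ and $\psi$, and add the removed nodes to $Y$. All clusters are light, so they are the required components. ∎

*Proof of Lemma 3.1.* We first obtain components of bounded size, and then refine them by table lookup.

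Let $\psi=\phi/D^2$. Compute an integer $\Delta\ge\psi^{-2}$ such that $r=\rho(\Delta^{13},\psi)$ satisfies $r\le\Delta$ and $f(7r^2)\le\sqrt\Delta$. This is possible because $r=O(\psi^{-1}\log\Delta)$ and $f$ is admissible. Apply Lemma 2.2 to $G-Z$ with unit weights, $S=\Delta^{13}$, and $\psi$. Let $Q$ be the adjacency graph of the heavy clusters. It has $N\le n/S$ nodes, each representing at most $2DS$ nodes of $G$.

Every depth-$2r$ minor of $Q$ is a depth-$7r^2$ minor of $G$. By (1), at most $2\psi N+\gamma$ nodes of $Q$ have degree more than $\Delta$. Remove them, and apply Lemma 3.2 to the rest with unit weights. This takes $O(\Delta^{13}N)=O(n)$ time.

Cut every edge of $G-Z$ that is incident with a removed node or a removed cluster. The number of these edges is at most
$$D\bigl(\psi n+2DS(5\psi N+2\Delta^5\gamma)\bigr)=O(\phi n)+c\gamma.$$
The resulting graph $H$ has components with at most $R=2DS\Delta^{13}$ nodes.

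By (1) and (3), Lemma 3.2 applies to $H$ with $D$ and $\phi$ in place of $\Delta$ and $\psi$, and with weights $\max\{1,\deg_Gv\}$. Cutting the edges incident with its set $Y$ shows that $O(\phi n)+D^5\gamma$ further cuts suffice to reach the required size and radius. We use only the existence of this solution. For every numbered graph with at most $R$ nodes, tabulate a smallest edge set that achieves the required size and radius. Then look up each component of $H$. The table takes time $c$ to build, and each lookup takes time linear in the size of the component. ∎

## 4 Encoding skeletons

A *skeleton* of $G$ is a multigraph $K$ of which some subdivision is a subgraph of $G$. The *length* of an edge of $K$ is the length of its path in $G$, and it is known to the encoder. The lengths sum to at most $E=|E(G)|$. The decoder has to recover $K$, but not the lengths.

**Lemma 4.1.** *Let $K$ be a skeleton of $G$.*

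1. *If $G$ has genus $g$, then $K$ can be encoded in $O(|K|+g\log n)$ bits. Encoding and decoding take time of the same order.*
2. *There is an absolute constant $C$ with the following property. Suppose $\lambda>0$ is rational and $\nabla_d(G)\le2^{\sqrt{\lambda d}/C}$ for all $d\ge d_0$. Then $K$ can be encoded in $O(\lambda E+\tau|K|)$ bits, where $\tau$ is computable from $\lambda$ and $d_0$. Encoding and decoding take $O((1+\lambda)E+\tau|K|)$ time.*

### 4.1 Three reductions

A reduction from $K$ to $K'$ *costs $b$ bits* if, for any numbered copy of $K'$, we can compute a $b$-bit string that lets the decoder extend this copy to a numbered copy of $K$. Both directions must take $O(|K|+b)$ time.

Given a chain of reductions, the encoder writes out the last multigraph and then treats the reductions in reverse order, simulating the decoder. In particular, it knows the numbering that the decoder obtains. Prefixing each string with its length affects only constants.

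**Cleaning** repeatedly deletes a node of degree at most $1$, or suppresses a loopless node of degree $2$. Any sequence of these operations costs $O(|K|)$ bits. Indeed, $K$ is recovered by subdividing edges, attaching trees, and adding tree components, all of which can be described by unary counts and balanced parentheses. Cleaning preserves the cycle rank. After *full* cleaning, each component is a single loop or has minimum degree at least $3$. The number of edges is then at least the number of nodes, and at most three times the cycle rank.

**Bundling** takes a partition into clusters of at most $R$ nodes, each with a spanning tree. It deletes all non-tree edges inside clusters, and all but one of the edges between any two clusters. It costs $O(|K|\log(2R))$ bits. We flag the tree edges. For each cluster and each surviving edge between clusters, we list the corresponding deleted edges by the positions of their ends within the clusters.

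**Anchoring** takes the setting of Section 2.3, with a spanning tree for each piece. It deletes all links except the anchor links, the witness links, and the links of overloaded pieces. It costs $O(|K|\log(2q))$ bits. Flags for hubs, tree edges, links, and anchor links let the decoder compute every set $\mathrm{Out}(z)$. For each node of a piece anchored at $z$, we list its deleted links by their positions in $\{z\}\cup\mathrm{Out}(z)$.

All three reductions turn skeletons into skeletons and never increase a degree. Bundling and anchoring preserve the components. So each edge they delete lies on a cycle and lowers the cycle rank by one.

### 4.2 Small genus

*Proof of Lemma 4.1(1).* Clean $K$ fully, and let $x$ be its number of edges. Let $Z$ consist of the nodes of degree more than $1000$. Apply Lemma 2.2 to $K-Z$ with weights $\deg_K$, $S=1000$, and $\phi=1/500$. Make each node of $Z\cup Y$ a singleton cluster. Let $U$ consist of these singletons and the heavy clusters, so that $|U|\le x/125$. A light cluster is adjacent only to these singletons.

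Perform the following steps.

1. Bundle with respect to these clusters.
2. Clean inside each light cluster that has at most two neighbors. It vanishes or becomes an edge between two singletons.
3. Bundle with every node as its own cluster, which removes loops and parallel edges.
4. Clean fully.

The total cost is $O(x)$ bits. After Step 3, contracting the remaining cluster trees gives a simple minor of $G$. By (1) and (2), this minor has at most $9|U|+18g$ edges, which bounds the cycle rank. So after Step 4 there are at most $27|U|+54g\le x/4+54g$ edges.

Repeat the round as long as it halves the number of edges. The costs and running times form geometric series. If a round fails to halve this number, then $x<216g$, and we write the remaining multigraph in $O(g\log n)$ bits. ∎

### 4.3 Subexponential expansion

*Proof of Lemma 4.1(2).* Choose an integer $t_0\ge\max\{d_0,\lambda^{-2}\}$ such that $\lambda t_0$ is a positive integer and $2^{\lambda t/2}\ge t^{3/2}$ for all $t\ge t_0$. Let $t_j=2^jt_0$, $M=25$, and $\delta=1/100$. Let $K_0$ be the result of fully cleaning $K$.

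Phase $j$ turns $K_j$, which has $x=x_j$ edges, into $K_{j+1}$. In this phase, write
$$t=t_j,\qquad D=2^{\lambda t},\qquad T=t^{3/2}.$$
Then $T\le\lambda t^2$ and $x/\sqrt D\le E/T$. The hubs are the nodes of degree more than $D$ in $K_j$, so there are at most $2x/D$ of them. An edge is *ordinary* if neither of its ends is a hub. The phase has three steps.

**P1.** On the non-hubs, take a spanning forest of the ordinary edges of length at most $T$. Cut it into pieces by Lemma 2.1, using the degrees in $K_j$ as weights, $S=D$, and $T$. This makes at most $2x/D+E/T$ cuts. The links are the edges of length at most $T$ between pieces and hubs. Each piece has at most $W=D^2$ links. Perform anchoring with $q=D^3$.

**P2.** On the non-hubs, take a spanning forest of the ordinary edges of length at most $t/2$. By Lemma 2.1 with unit lengths, cut at most $x/M$ of its edges so that all root-to-leaf paths have fewer than $M$ edges. Call the resulting trees *cores*. The weight of a core is its degree sum in $K_j$, which is at most $D^{M+1}$.

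Let $H$ be the multigraph on the cores formed by the ordinary edges of length at most $t$. Apply Lemma 2.2 to $H$ with $S=D$ and $\phi=\delta$. Make each hub and each core in $Y$ a cluster by itself. Give each cluster a spanning tree that contains the trees of its cores, and bundle.

**P3.** Clean fully.

The phase takes $O(x)$ time apart from writing its output. The clusters have $D^{O(1)}$ nodes, so the phase costs $O(\lambda tx)$ bits. We stop at the first index $j^*$ for which $K_{j^*}$ is empty or $2^{\lambda t_{j^*}}\ge n$. We write $K_{j^*}$ explicitly, in $O(x_{j^*}\log n)=O(\lambda t_{j^*}x_{j^*})$ bits.

The analysis uses three minors of $G$:

- the graph $\Gamma$ of Step P1, of depth $O(T)$;
- the hubs, joined by edges of length at most $T$, also of depth $O(T)$;
- the heavy clusters of Step P2, joined by edges of length at most $t$, of depth $O(t\log D)$. (A core has diameter at most $Mt$ in length, and a cluster has radius $O(\log D)$ in $H$.)

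All three depths are at most $C_1\lambda t^2$ for an absolute integer constant $C_1$. Set $C=2\sqrt{C_1}$. Then all subgraphs of these minors have at most $\sqrt D$ edges per node.

**Claim 1.** *There is a number $\nu_j=O(E/t_j^{3/2})$ such that, after Step P2,*

1. *at most $\nu_j$ edges incident with hubs lie on cycles;*
2. *the edges of length at most $t_j$ have cycle rank at most $\nu_j+2\delta x_j$.*

*Proof.* At most $E/T$ edges are longer than $T$. Bundling leaves no loops or parallel edges among the hubs, so at most $2x/\sqrt D$ other edges join two hubs. By Lemma 2.3, there are $O(x/\sqrt D)$ witness links and links of overloaded pieces.

It remains to count anchor links. An anchor link is a bridge unless its piece is overloaded, has a witness link, meets an edge longer than $T$, or has an edge of length at most $T$ to another piece. In the last case, the piece comes from a tree that was cut in Step P1. The number of such pieces is at most twice the number of cuts. Altogether there are $O(E/T)$ exceptions, which proves Statement 1.

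For Statement 2, consider the edges of length at most $t$, and remove three kinds:

- those counted in Statement 1;
- the ordinary edges meeting a core of $Y$, of which there are at most $2\delta x$;
- those between two heavy clusters, of which there are at most $\sqrt D\cdot2x/D=O(E/T)$.

A light cluster is a component of $H-Y$. So only edges of cluster trees and bridges remain, and these contain no cycle. ∎

**Claim 2.** $\sum_{j\le j^*}t_jx_j=O(E+t_0x_0)$.

*Proof.* Let $\mu_j$ be the cycle rank of $K_j$, and let $V_j$ be its total length. Put $\mu_{j^*+1}=V_{j^*+1}=0$. For $1\le j<j^*$, Steps P1 and P2 delete exactly $\mu_j-\mu_{j+1}$ edges. These are of three kinds.

- *Edges longer than $t_j/2$.* There are at most $2(V_j-V_{j+1})/t_j$ of them.
- *Edges incident with hubs.* These lie on cycles, and each hub of phase $j$ was a hub of phase $j-1$. By Claim 1(1), there are at most $\nu_{j-1}$ of them.
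- *Ordinary edges of length at most $t_j/2=t_{j-1}$.* No edge of a core tree is deleted, and cleaning only concatenates edges. By Claim 1(2), there are at most $\nu_{j-1}+2\delta x_{j-1}+x_j/M$ of them.

Therefore
$$\mu_j-\mu_{j+1}\le\frac{2(V_j-V_{j+1})}{t_j}+2\nu_{j-1}+2\delta x_{j-1}+\frac{x_j}{M}.\tag{4}$$
If $j^*\ge1$, then (4) also holds for $j=j^*$: apply Claim 1(2) to the edges of length at most $t_{j^*}/2$, and count the longer edges by their length. For $j=0$, use $\mu_0-\mu_1\le x_0$.

Let $A=\sum_jt_j\mu_j$. Summation by parts gives $\sum_jt_j(\mu_j-\mu_{j+1})\ge A/2$. Also, $x_j\le3\mu_j$ and $\sum_jt_j\nu_{j-1}=O(E)$. Multiplying (4) by $t_j$ and summing gives
$$A/2\le t_0x_0+O(E)+(12\delta+3/M)A=t_0x_0+O(E)+0.24A.$$
The claim follows. ∎

By Claim 2, the lemma holds with $\tau=\lceil(1+\lambda)t_0\rceil$. ∎

## 5 Our compression scheme

### 5.1 Fixed accuracy

**Lemma 5.1.** *For each $k$ we can compute $m_k\ge k$ with the following property. For every $m\ge m_k$, there is a scheme for inputs with $n\ge c$ that runs in $O(n+\gamma\log n)$ time. For every hereditary class $\mathbb G$ containing $G$, it uses at most*
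$$\bigl(1+O(1/k)\bigr)\frac nm\log\mathrm{num}(\mathbb G,m)+O(n/k)+c(1+\gamma)+O(\gamma\log n)$$
*bits. Here $c$ is computable from $k$ and $m$.*

*Proof.* Let $D=\lfloor m^{1/17}\rfloor$. Choose $m_k$ so that $D\ge D_k$. In setting (b), also require $\log D\ge\tau$, where $\tau$ comes from Lemma 4.1(2) with $\lambda=1/k$. The encoder performs five steps.

**E1: Pieces and groups.** Apply Lemma 3.1. Call the $O(n/D)$ nodes of $Z$ *hubs*, the removed edges *cut edges*, and the resulting components *pieces*. All edges between pieces and hubs are links. A piece has at most $D^{14}$ links.

We partition the pieces into *groups*. Each group has a *header*, which is a set of hubs containing all hubs adjacent to its pieces. We also choose an edge set $E^*$, which initially consists of the cut edges and the edges between hubs.

*In setting (a),* group the pieces that meet no cut edge by their sets of adjacent hubs, using radix sort. Every other piece is a group by itself. The header of a group is its set of adjacent hubs. For one piece of each group, add to $E^*$ one link to each hub of the header.

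By (2), the headers with at least three hubs have total size $O(|Z|+g)$. By (1), there are $O(|Z|+g)$ distinct smaller headers. Finally, the number of pieces that meet a cut edge is at most twice the number of cut edges.

*In setting (b),* use anchors with $q=D^{15}$. The non-overloaded pieces anchored at $z$ form a group with header $\{z\}\cup\mathrm{Out}(z)$. Each overloaded piece is a group by itself, whose header is its set of adjacent hubs. The pieces without links form a group with an empty header. Add to $E^*$ the witness links and all links of overloaded pieces. Then add the anchor link, if any, of every piece that now meets $E^*$.

The graph $\Gamma$ is a depth-$3L$ minor of $G$. By (3) and Lemma 2.3, there are $O(n/\sqrt D)$ witness links and links of overloaded pieces.

Call a piece *visible* if it meets $E^*$. Let $J$ be the multigraph whose nodes are the hubs and the visible pieces, and whose edges are $E^*$. Let $b$ be $|J|$ plus the total size of all headers. In both settings,
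$$b=O\!\left(\frac n{k\log D}\right)+c\gamma.\tag{5}$$

**E2: The skeleton.** Take the hubs, the edges of $E^*$, and a spanning tree of each visible piece. Clean at all nodes other than the hubs and the ends of edges of $E^*$. The result is a skeleton with $O(b)$ nodes and edges. Encode it by Lemma 4.1, and flag its tree edges. Contracting these edges gives $J$.

With $O(b+1)$ further flags, the decoder can list the groups, their headers, and their visible pieces. These flags identify the hubs and say whether the group without any adjacent hubs or visible pieces exists. In setting (b), they also identify the anchors, the anchor links, and the overloaded pieces. By (5) and the choice of $D$, this step takes $O(n/k)+c\gamma+O(\gamma\log n)$ bits.

**E3: Blocks.** List the pieces group by group, in the decoder's order of the groups. Within each group, put the visible pieces first, again in the decoder's order. A piece and its header together have at most $s=D^{16}$ nodes, and $s\le m/D$.

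Fill a *block* by adding the next piece, together with its header, as long as the block has at most $m-s$ nodes. Then start a new block. Let $p$ be the number of blocks. Each has at most $m$ nodes, and all but the last have more than $m-s$ nodes.

At most one group continues from each block into the next. So the header sizes, summed over all pairs of a block and a group meeting it, total at most $b+ps$. It follows that $(p-1)(m-s)\le n+b+ps$, and hence
$$p\le\bigl(1+O(1/k)\bigr)\frac nm+c(1+\gamma),\qquad (b+ps+m)\log m=O(n/k)+c(1+\gamma).\tag{6}$$

**E4: The dictionary.** The *block graph* of a block $B$ is $G[B]$ without the edges between hubs. It can be read from the adjacency lists of the non-hubs of $B$, so all block graphs are built in $O(n)$ time. A table gives the isomorphism type of each block graph, with an isomorphism to a fixed numbered representative.

Write out a dictionary of the types that occur, classified by the number $m'$ of nodes and the number $h$ of hubs. This takes at most $c$ bits. Encode each block by $m'$, $h$, and its index among the entries for $(m',h)$.

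To bound the number of these entries, pad $B$ with any $m-m'$ other nodes of $G$. The padded set induces an $m$-node member of $\mathbb G$. That graph, together with the positions of the hubs of $B$ and of the padding, determines the block graph. So there are at most $\mathrm{num}(\mathbb G,m)\,m^{h+m-m'}$ entries. Summing over all blocks, this step takes at most
$$p\log\mathrm{num}(\mathbb G,m)+O\bigl((b+ps+m)\log m\bigr)+c$$
bits.

**E5: Gluing.** For each block, record in unary how many groups begin in it and how many visible pieces it contains. Record also whether it continues the preceding group. For each group meeting the block, record the positions of its header hubs in the block. For each cut edge, record the positions of its two ends in their blocks. This takes $O((b+ps)\log m)$ bits.

The decoder recovers $J$ and the block graphs. It identifies the copies of each hub with the corresponding node of $J$. It then adds the cut edges and the edges between hubs, and removes duplicate edges by radix sort. Each non-hub lies in exactly one block. Each link, and each other edge that is not cut and does not join two hubs, lies in a block graph. So the result is $G$.

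Lemmas 3.1 and 4.1 give the time bound. The bit count follows from (6) and $\log\mathrm{num}(\mathbb G,m)\le m^2$. ∎

### 5.2 Proving Theorem 1.1

*Proof of Theorem 1.1.* Write $n$ in $O(\log n)$ bits. Spend $\log n$ steps computing the parameters and tables of Lemma 5.1 for $k=1,2,\dots$, with $m=m_k$. Use the last completed $k$ whose constant satisfies $c\le\log n$. If there is none, write $G$ explicitly; this happens for only finitely many $n$. The decoder makes the same choice.

Both $k$ and $m$ tend to infinity with $n$, and $\gamma\log n=o(n)$. So Conditions C1 and C2 hold. If $\log\mathrm{num}(\mathbb G,m)\le\beta m+o(m)$, then Lemma 5.1 gives $\beta n+o(n)$ bits, which is Condition C3.

Now suppose that $\mathbb G$ is infinite and that all its graphs satisfy (a), or all satisfy (b). Fix $k$ and $m\ge m_k$. Distinct graphs receive distinct codes in Lemma 5.1, so
$$\limsup_{n\to\infty}\frac{\log\mathrm{num}(\mathbb G,n)}n\le\bigl(1+O(1/k)\bigr)\frac{\log\mathrm{num}(\mathbb G,m)}m+O(1/k).$$
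In particular, the left side is finite. Take the lower limit over $m$, and then let $k\to\infty$. This shows that $\frac1n\log\mathrm{num}(\mathbb G,n)$ converges. Applying Condition C3 to every $\beta$ above the limit gives $\log\mathrm{num}(\mathbb G,n)+o(n)$ bits. ∎

## 6 Extension and limits

### 6.1 Proving Corollary 1.3

*Proof of Corollary 1.3.* For Statement 2, regard $G$ as its own skeleton, and apply Lemma 4.1(2) with a sufficiently large constant $\lambda$. Every graph of the class receives an $O(n)$-bit code.

For Statement 1, we may assume that $\mathbb G$ is infinite. Put $a_n=(\mathrm{lab}(\mathbb G,n)/n!)^{1/n}$. This sequence is bounded, because $a_n^n\le\mathrm{num}(\mathbb G,n)=2^{O(n)}$.

Fix $k$ and $m\ge m_k$, and let $n$ be large. For a labeled graph $G\in\mathbb G$, run Steps E1–E3, and pad every block to $m$ nodes by a fixed rule. The blocks cover all non-hubs, so (6) gives $p=(1\pm O(1/k))n/m$. For each of the $(m!)^p$ ways of numbering the padded blocks, form a record that consists of:

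- the $p$ labeled $m$-node graphs induced by the padded blocks;
- the output of Steps E2 and E5, with positions taken in these numberings;
- for each block, the positions of its padding nodes, in increasing order of their labels in $G$;
- the bijection from the nodes of the decoded graph to $\{1,\dots,n\}$.

By (6), the second and third items take $O(n/k)$ bits. The record determines $G$ and the position of each non-padding node in each block. Since $G$ determines the padding nodes, the record determines all the numberings. So for each $p$, the number of labeled graphs with $p$ blocks is at most
$$n!\,2^{O(n/k)}\left(\frac{\mathrm{lab}(\mathbb G,m)}{m!}\right)^p.$$
Summing over $p$ gives
$$\limsup_n a_n\le2^{O(1/k)}\max\bigl\{a_m^{1-O(1/k)},\,a_m^{1+O(1/k)}\bigr\}.$$
Let $m\to\infty$ along a sequence that attains $\liminf_m a_m$, and then let $k\to\infty$. ∎

### 6.2 Proving Theorem 1.2

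*Proof of Theorem 1.2.* Fix an integer $a\ge\max\{2,3/\varepsilon,\varepsilon^{-2}\}$. For even $N$, let $\ell=a\lceil\log N\rceil$. There are $N^{3N/2}2^{-O(N)}$ labeled cubic graphs on $N$ nodes [2], and hence at least $2^{(1/2-o(1))N\log N}$ unlabeled ones. Replacing every edge by a path of length $\ell$ keeps them non-isomorphic. Call the original $N$ nodes *branch nodes*.

Enumerate all programs. Run the first $N$ programs for $2^N$ steps on every string of at most $\frac14N\log N$ bits. For large $N$, one of the subdivided cubic graphs is never output. Let $G_N$ be the first such graph. Let $\mathbb G$ consist of all subgraphs of the graphs $G_N$, for all sufficiently large even $N$. In particular, we may assume that $G_N$ has at most $N^2$ nodes.

*Decidability.* If $\ell>n$, every $n$-node subgraph of $G_N$ is a forest of maximum degree at most $3$ in which each tree has at most one node of degree $3$. Every such forest belongs to $\mathbb G$. To test any other graph, it suffices to examine finitely many of the computable graphs $G_N$.

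*Statement 3.* Any fixed polynomial-time decoder is eventually among the first $N$ programs and within the time limit. It therefore needs more than $\frac14N\log N$ bits for $G_N$. That graph has $O(aN\log N)$ nodes.

*Statement 1.* Fully cleaning an $n$-node subgraph of $G_N$ leaves only edges of length at least $\ell\ge\frac a2\log n$. Their total length is at most $3n/2$. The cycle rank, and hence the genus, is therefore at most $3n/(a\log n)$.

A connected set of radius $d$ contains $O(2^{d/\ell})$ branch nodes, so $O(2^{d/\ell})$ edges leave it. Also, every minor of $G_N$ has cycle rank at most $N$. Thus
$$\log\nabla_d(G_N)\le O(1)+\min\{d/\ell,\log N\}\le O(1)+\sqrt{d/a}.$$

*Statement 2.* We first describe each connected $h$-node member $H\subseteq G_N$ in $o(h)$ bits. Branch nodes are at distance at least $\ell$ from one another, so $H$ contains $u\le1+2h/\ell$ of them.

If $u=0$ or $\ell\ge\log^2h$, describe $H$ as a subdivision of a multigraph of size $O(u+1)$. This takes $O((u+1)\log h)=o(h)$ bits.

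Otherwise, $\log h\le\ell<\log^2h$. Specify $N$ and one branch node of $H$ in $O(\log^2h)$ bits. Traverse $H$ from this node. At each branch node, record how far $H$ extends along each of the three incident paths. This takes $O(u\log\ell)=o(h)$ bits.

So the number $y_h$ of connected $h$-node members is $2^{o(h)}$. The product $\prod_h(1-z^h)^{-y_h}$ therefore converges for all $0<z<1$. Its coefficient of $z^n$ is at least $\mathrm{num}(\mathbb G,n)$, so $\mathrm{num}(\mathbb G,n)=2^{o(n)}$. ∎

## 7 Concluding remarks

Theorems 1.1 and 1.2 determine how much genus, and how much expansion, guarantee optimal compression of hereditary classes. Our scheme encodes abstract graphs. Unlike those of [10, 11], it does not preserve a given embedding or treat non-hereditary classes, and unlike that of [11], it supports no queries. Can constant-time queries be supported throughout the range of Theorem 1.1? Our $o(n)$ term decays very slowly, and we have not tried to improve it. We also do not know whether linear time is possible when the bound $2^{o(\sqrt d)}$ is not effective.

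## References

[1] B. Awerbuch. Complexity of network synchronization. *J. ACM* 32, 1985.

[2] E. A. Bender and E. R. Canfield. The asymptotic number of labeled graphs with given degree sequences. *J. Combin. Theory Ser. A* 24, 1978.

[3] O. Bernardi, M. Noy, and D. Welsh. On the growth rate of minor-closed classes of graphs. arXiv:0710.2995.

[4] G. E. Blelloch and A. Farzan. Succinct representations of separable graphs. *CPM*, 2010.

[5] N. Chiba and T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14, 1985.

[6] Z. Dvořák and S. Norine. Small graph classes and bounded expansion. *J. Combin. Theory Ser. B* 100, 2010.

[7] Z. Dvořák and S. Norin. Strongly sublinear separators and polynomial expansion. *SIAM J. Discrete Math.* 30, 2016.

[8] N. Hammer, F. Kammer, and J. Meintrup. Space-efficient graph coarsening with applications to succinct planar encodings. arXiv:2205.06128.

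[9] X. He, M.-Y. Kao, and H.-I. Lu. A fast general methodology for information-theoretically optimal encodings of graphs. *SIAM J. Comput.* 30, 2000.

[10] H.-I. Lu. Linear-time compression of bounded-genus graphs into information-theoretically optimal number of bits. *SIAM J. Comput.* 43, 2014. arXiv:1401.2538.

[11] H.-I. Lu. An optimal multiple-class encoding scheme for a graph of bounded Hadwiger number. arXiv:2307.01500.

[12] W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.

[13] C. McDiarmid and S. Saller. Classes of graphs embeddable in order-dependent surfaces. arXiv:2106.06775.

[14] J. Meintrup. Breadth-first search in succinct planar graphs. arXiv:2607.06221.

[15] S. Plotkin, S. Rao, and W. D. Smith. Shallow excluded minors and improved graph decompositions. *SODA*, 1994.

[16] B. Reed and D. R. Wood. A linear-time algorithm to find a separator in a graph excluding a minor. *ACM Trans. Algorithms* 5, 2009.
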